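# Deciding Bisimilarity in Kleene Algebra with Tests in Nearly Linear Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guarded Kleene Algebra with Tests (GKAT) gives up nondeterministic choice and gains a nearly linear decision procedure. Once nondeterministic or probabilistic choice is allowed, the automaton of a program can have quadratically many transitions, which is too many to write down in such time. We show how to decide bisimilarity without listing these transitions. For a fixed set of primitive tests, we obtain a deterministic $O(n\log^4 n)$ algorithm for all of KAT, and hence for Milner's regular expressions, and a randomized $O(n^{3/2}\log^2 n)$ algorithm for probabilistic GKAT. For GKAT over a fixed signature, we decide both bisimilarity and language equivalence in linear time.

## 1 Introduction

Kleene algebra with tests (KAT) [18] describes the control flow of imperative programs by regular expressions with Boolean assertions. Its language equivalence problem is PSPACE-complete [6]. This led Smolka et al. [25] to study the deterministic fragment GKAT. For a fixed set of tests, they decide equivalence in time $O(n\,\hat\alpha(n))$, where $\hat\alpha$ is the inverse Ackermann function.

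Their algorithm checks bisimilarity, and bisimilarity has since become a central equivalence in the subject [24]. It is the equivalence of probabilistic GKAT (ProbGKAT) [22] and of Milner's process interpretation of regular expressions [20]. Kappé, Schmid and Silva [17] connected GKAT to the latter. They embedded skip-free GKAT into regular expressions modulo bisimilarity and derived completeness from a theorem of Grabmayer and Fokkink [12]. They also proposed exchanging further results between the two theories.

In this paper, we carry the efficiency of GKAT across that connection. We show that bisimilarity of *arbitrary* KAT expressions is decidable in nearly linear time. The expressions may be nondeterministic, may contain loops whose bodies can be skipped, and may use any number of actions. For bisimilarity, then, unrestricted nondeterminism costs at most a polylogarithmic factor. To our knowledge, no subquadratic algorithm was known, even without tests.

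We also improve the bounds for two guarded languages. For ProbGKAT we reduce the published $O(n^3\log n)$ to $O(n^{3/2}\log^2 n)$, using randomization. For GKAT we remove the factor $\hat\alpha(n)$.

The next section explains the obstacle and outlines how we get around it.

## 2 Overview

We start with an example, which shows why a fast procedure cannot afford to build the automaton of a program.

**Equivalence for verification.** A server has handlers $p_1,\dots,p_n$. One implementation polls them in order, running or skipping each one. Another repeatedly dispatches an arbitrary handler. Their control flow is given by

$$\mathsf{poll}=\big((p_1+1)(p_2+1)\cdots(p_n+1)\big)^*\qquad\text{and}\qquad\mathsf{dispatch}=(p_1+\cdots+p_n)^*.$$

These programs are bisimilar: at every moment, each can stop or run any handler.

**The quadratic barrier.** The usual way to check this is to build both automata and apply the $O(m\log n)$ algorithm of Paige and Tarjan [21], where $m$ counts transitions. Here $m$ is quadratic in the size of the programs. Merging states does not solve the problem in general. The automaton of the loop body of $\mathsf{poll}$ has $n+1$ pairwise inequivalent states and $n(n+1)/2$ transitions. Replacing each choice with a coin flip produces the same barrier in ProbGKAT.

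The control-flow graph of a program has only linear size, and a transition corresponds to a path in it. However, partition refinement repeatedly splits blocks of states by the predecessors of a set $S$. Even when $S$ is a single state, it may have linearly many predecessors. We need to find the blocks that split without visiting all these predecessors.

**This paper.** The table summarizes our results. The set of primitive tests is fixed throughout, as in [22, 25]. Without this assumption, all three problems are coNP-hard.

| Language | Previous bound | This paper |
|---|---|---|
| KAT and regular expressions | $O(n^2\log n)$, via [21] | $O(n\log^4 n)$ |
| ProbGKAT | $O(n^3\log n)$ [22] | $O(n^{3/2}\log^2 n)$, randomized |
| GKAT, fixed set of actions | $O(n\,\hat\alpha(n))$ [25] | $O(n)$ |

In Section 3, we represent programs by *flow systems* and state the main theorems. In Section 4, we recall partition refinement. We store each block as a linked list, which reduces splitting to finding the *broken links*, those whose ends must be separated. Only $O(n\log n)$ links ever break.

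In Section 5, we order the states of a KAT program so that all the sets used for splitting consist of few intervals in total. We then find broken links by dynamic graph connectivity. In Section 6, we find them for ProbGKAT using a sparse matrix factorization and random fingerprints. In Section 7, we return to GKAT.

Proofs of most lemmas are in the appendices.

## 3 Introducing Flow Systems

Fix a finite set $T$ of primitive tests. We write $b$ for Boolean expressions over $T$, $\mathsf{At}$ for the set of truth assignments to $T$ (the *atoms*), and $\alpha\le b$ if the atom $\alpha$ satisfies $b$. Actions $p$ come from a set $\Sigma$, which is not fixed unless we say so.

Algorithms run on a RAM with words of $\Theta(\log n)$ bits. The *size* of an expression counts one word per symbol, plus the words needed to write its probabilities as fractions.

### 3.1 Semantics

**KAT.** Expressions are generated by $e,f::=p\mid b\mid e+f\mid ef\mid e^*$. Acceptance $e\Rightarrow\alpha$ and transitions $e\xrightarrow{\alpha\mid p}e'$ are the least relations satisfying the following rules [2, 20].

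- $b\Rightarrow\alpha$ if $\alpha\le b$, and $p\xrightarrow{\alpha\mid p}1$.
- $e+f$ has the acceptances and transitions of both $e$ and $f$.
- If $e\xrightarrow{\alpha\mid p}e'$, then $ef\xrightarrow{\alpha\mid p}e'f$ and $e^*\xrightarrow{\alpha\mid p}e'e^*$.
- If $e\Rightarrow\alpha$, then $ef$ has the acceptance and transitions of $f$ at $\alpha$.
- $e^*\Rightarrow\alpha$.

A *bisimulation* is a relation in which related expressions accept the same atoms and match each other's transitions, with equal labels and related targets. Taking $T=\emptyset$ gives Milner's semantics of regular expressions.

**ProbGKAT.** A *guard* $g$ is a test or a rational number in $[0,1]$. Its value $g(\alpha)$ is the truth value of the test, or the number itself. Expressions are generated by

$$e,f::=p\mid b\mid\mathsf v\mid e+_gf\mid ef\mid e^{(g)},$$

where $\mathsf v$ ranges over return values.

The derivative $\partial_\alpha e$ is a probability distribution on the outcomes $\checkmark$ (accept), $\bot$ (reject), $\mathsf v$ and $(p,e')$ [22]. We identify an outcome with its point distribution. Let $\nu\lhd f$ be $\nu$ with the mass on $\checkmark$ removed and each $(p,e')$ renamed to $(p,e'f)$. Put $r=g(\alpha)$ and $t=(\partial_\alpha e)(\checkmark)$. Then $\partial_\alpha b$ is $\checkmark$ if $\alpha\le b$ and $\bot$ otherwise, and

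$$\partial_\alpha p=(p,1),\qquad\partial_\alpha\mathsf v=\mathsf v,\qquad\partial_\alpha(e+_gf)=r\,\partial_\alpha e+(1-r)\,\partial_\alpha f,$$

$$\partial_\alpha(ef)=(\partial_\alpha e\lhd f)+t\,\partial_\alpha f,\qquad\partial_\alpha e^{(g)}=\frac{(1-r)\checkmark+r\,(\partial_\alpha e\lhd e^{(g)})}{1-rt}.$$

If $rt=1$, the last derivative is $\bot$. *Bisimilarity* is the largest equivalence under which related expressions give equal probabilities, at every atom, to $\checkmark$, to $\bot$, to each $\mathsf v$, and to $\{p\}\times C$ for each action $p$ and class $C$.

**GKAT.** This is the fragment of ProbGKAT with no return values and only tests as guards. Its derivatives are point distributions, and they form the deterministic automaton of [24].

In KAT and GKAT, the *language* of an expression consists of the strings $\alpha_1p_1\cdots\alpha_kp_k\alpha_{k+1}$ that label its accepting runs.

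### 3.2 Flow Graphs

We use a version of Thompson's construction [27]. In a syntax tree, an assertion $b$ counts as a single leaf.

**Definition 3.1.** The *flow graph* $G_\alpha$ of an expression at an atom $\alpha$ has three vertices $i_v,m_v,o_v$ for each node $v$ of the syntax tree. Its edges are as follows.

| Node $v$ | Edges |
|---|---|
| test $b$ | $i_v\to o_v$ if $\alpha\le b$ |
| action or return value | none |
| choice of $u$ and $w$ | $i_v\to i_u,\quad i_v\to i_w,\quad o_u\to o_v,\quad o_w\to o_v$ |
| sequence of $u$ and $w$ | $i_v\to i_u,\quad o_u\to m_v,\quad m_v\to i_w,\quad o_w\to o_v$ |
| loop with body $u$ | $m_v\to i_u,\quad m_v\to o_v,\quad i_v\to m_v,\quad o_u\to m_v$ |

In ProbGKAT, the first two edges of a choice or loop with guard $g$ have weights $g(\alpha)$ and $1-g(\alpha)$. All other edges have weight $1$, and edges of weight $0$ are omitted.

The *positions* are $i_{\rm root}$ and the vertices $o_\ell$ for action leaves $\ell$. Each position $x$ denotes an expression $\langle x\rangle$, the program that remains to be run. For $i_{\rm root}$ this is the whole expression. For $o_\ell$, start with $1$ and climb from $\ell$ to the root. Multiply on the right by $f$ when leaving the left child of a sequence $ef$, and by the loop when leaving the body of a loop.

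**Lemma 3.2.** *Let $x$ be a position.*

1. *In KAT, $\langle x\rangle\Rightarrow\alpha$ iff $x$ reaches $o_{\rm root}$ in $G_\alpha$. Moreover, $\langle x\rangle\xrightarrow{\alpha\mid p}e'$ iff $e'=\langle o_\ell\rangle$ for a leaf $\ell$ labelled $p$ such that $x$ reaches $i_\ell$ in $G_\alpha$.*
2. *In ProbGKAT, $\partial_\alpha\langle x\rangle$ is the distribution of the outcome of the random walk from $x$ in $G_\alpha$. This outcome is $\checkmark$ if the walk ends at $o_{\rm root}$. It is $(p,\langle o_\ell\rangle)$ or $\mathsf v$ if the walk ends at $i_\ell$ for a leaf labelled $p$ or $\mathsf v$, respectively. Otherwise it is $\bot$.*

Reading $o_\ell$ in place of $\langle o_\ell\rangle$ makes the positions into an automaton, the *position automaton*. We represent it implicitly, as follows.

**Definition 3.3.** A *flow system* consists of a finite set $V$ of coloured vertices and two sets of directed edges, the *silent edges* and the *jumps*. Its size is the number of vertices and edges. For $B\subseteq V$, let $\mathrm{pre}(B)$ be the set of vertices from which a silent path, possibly empty, followed by one jump leads into $B$. Put $\mu(x,B)=1$ if $x\in\mathrm{pre}(B)$, and $\mu(x,B)=0$ otherwise.

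In a *weighted* flow system, the silent edges have weights, forming a nonnegative matrix $W$ with $W^k\to0$. With $J$ the adjacency matrix of the jumps, we instead put

$$\mu(x,B)=\sum_{y\in B}\big((I-W)^{-1}J\big)(x,y).$$

In both cases, a partition is *stable for $B$* if $\mu(-,B)$ is constant on each block. *Bisimilarity* is the coarsest partition that respects colours and is stable for each of its own blocks.

Recall that a *tree decomposition* of a graph is a tree of vertex sets, called *bags*, such that each edge lies in a bag and the bags containing any given vertex form a nonempty subtree. Its *width* is the largest bag size minus one. We take decompositions to be binary and of linear size. By a decomposition of a flow system we mean one of its *silent* graph, so the jumps are unrestricted.

**Lemma 3.4.** *Given two KAT (respectively ProbGKAT) expressions of total size $n$, one can build in time $O(n)$ a flow system (respectively a weighted flow system) together with a decomposition of width at most $5$. Each vertex is the target of $O(1)$ jumps. The positions of both expressions are vertices, and positions $x,y$ are bisimilar iff $\langle x\rangle,\langle y\rangle$ are bisimilar.*

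### 3.3 Main Results

The first of the following theorems is our main result.

**Theorem 3.5 (KAT).** *Bisimilarity of KAT expressions of total size $n$ is decidable deterministically in time $O(n\log^4n)$. Within this bound, one can compute the bisimilarity classes of all their positions.*

**Theorem 3.6 (ProbGKAT).** *For every constant $c>0$, bisimilarity of ProbGKAT expressions of total size $n$ is decidable in time $O(n^{3/2}\log^2n)$ with error probability $O(n^{-c})$.*

**Theorem 3.7 (GKAT).** *For a fixed finite $\Sigma$, bisimilarity and language equivalence of GKAT expressions of total size $n$ are decidable deterministically in time $O(n)$.*

We prove them in Sections 5, 6 and 7. The next section prepares for the first two proofs.

## 4 Partition Refinement

**The refinement scheme.** Following Paige and Tarjan [21], we maintain partitions $P$ and $Q$ of the $N$ vertices of a flow system, with $P$ finer than $Q$. To *refine $P$ by a function* is to split each block according to the values of that function.

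1. Let $Q=\{V\}$. Let $P$ be the partition by colours, refined by $\mu(-,V)$.
2. While some $B\in Q$ contains two blocks of $P$, do the following.
   - Take two such blocks and let $S$ be the smaller one.
   - Replace $B$ in $Q$ by $S$ and $B\setminus S$.
   - Refine $P$ by $\mu(-,S)$, and then by $\mu(-,B\setminus S)$.

We call the sets $S$ *splitters*.

**Lemma 4.1.** *The scheme stops after fewer than $N$ rounds, and $P$ is then bisimilarity. Between rounds, $P$ is stable for every block of $Q$. Each vertex belongs to at most $\log_2N$ splitters.*

**Broken links.** Number the vertices $1,\dots,N$ and store each block of $P$ as an increasing list. A *link* is a pair $(x,x')$ of consecutive members of a list. It is *broken* by a function $\varphi$ if $\varphi(x)\ne\varphi(x')$.

**Lemma 4.2.** *During the scheme, $O(N\log N)$ links are broken or created. Suppose that each refinement is supplied with its broken links and the function values at their ends. Then the rest of the scheme takes total time $O(N\log^2N)$. Its choices depend on the supplied values only through which of them are equal.*

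So it remains to find the broken links. We use three known results.

**Theorem 4.3.**

1. (Bodlaender and Hagerup [4].) *For fixed $k$, a decomposition of width $k$ of an $N$-vertex graph can be converted in linear time into a rooted binary decomposition of width at most $3k+2$ and depth $O(\log N)$.*
2. (Holm, de Lichtenberg and Thorup [14].) *A spanning forest of an undirected graph on $N$ vertices, initially without edges, can be maintained deterministically in amortized time $O(\log^2N)$ per edge insertion or deletion. Each update changes at most two forest edges, and connectivity queries take time $O(\log N)$.*
3. (Alstrup et al. [1].) *A forest can be maintained under edge insertions and deletions, with queries for the length and the $j$-th vertex of the path between two given vertices, in deterministic time $O(\log N)$ per operation.*

## 5 Deciding Bisimilarity for KAT

In this section we prove Theorem 3.5. We first express the refinements in terms of intervals. We then show how to refine by a union of intervals at a cost that does not depend on their lengths.

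### 5.1 Transforming flow systems into forests

Call a flow system a *forest system* if it has no silent cycles and every vertex has at most one silent successor, its *parent*. In such a system, a vertex can take its own jumps and those of its ancestors.

**Lemma 5.1.** *Given a flow system of size $n$ with a decomposition of bounded width, one can build in time $O(n\log n)$ a forest system of size $O(n\log n)$ that contains the original vertices and induces the same bisimilarity on them.*

Number the vertices of a forest system in preorder. The descendants of $u$, including $u$, then form an interval $I_u$, and

$$\mathrm{pre}(B)=\bigcup\{I_u\mid(u,y)\text{ is a jump and }y\in B\}.$$

Thus $\mathrm{pre}(S)$ needs at most one interval per jump into the splitter $S$. The set $\mathrm{pre}(B\setminus S)$ may need too many. But $P$ is already stable for $B$, so we obtain the same refinement from the indicator function of $\mathrm{pre}(B)\setminus\mathrm{pre}(B\setminus S)$. These differences have short descriptions on average.

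**Lemma 5.2.** *In a run of the scheme on a forest system of size $s$, the set $\mathrm{pre}(V)$ and each round's sets $\mathrm{pre}(S)$ and $\mathrm{pre}(B)\setminus\mathrm{pre}(B\setminus S)$ can be produced, when needed, as sorted lists of disjoint intervals. This takes $O(s\log s)$ intervals and time $O(s\log^2s)$ in total.*

### 5.2 Finding broken links

Let $U$ be a union of $k$ intervals. Many links may run from one of these intervals to another without being broken, so we cannot inspect every link that leaves an interval. Nor can we inspect all $k^2$ pairs of intervals. The next lemma is the key step: it turns the search for a broken link into the search for a path.

**Lemma 5.3.** *There is a deterministic data structure that stores the links, with amortized time $O(\log^2N)$ per link update after initialization in time $O(N\log^2N)$, and supports the following operation. Given a set $U$ as a sorted list of $k$ disjoint intervals, it reports and removes the $t$ links with exactly one end in $U$, in amortized time $O((1+k+t)\log^2N)$.*

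*Proof.* We maintain an undirected graph $H$. It has vertices $x$ and $\hat x$ for $1\le x\le N$, and two *terminals* $s_0,s_1$. Its edges are the *line edges* $\{x,x+1\}$, the edges $\{x,\hat x\}$, and an edge $\{\hat x,x'\}$ for each link $(x,x')$. The vertices $\hat x$ serve only to avoid parallel edges. We keep a spanning forest of $H$ by Theorem 4.3(2), and store that forest as in Theorem 4.3(3).

Given $U$, say that $x$ and $\hat x$ are on *side* $1$ if $x\in U$ and on side $0$ otherwise. The terminal $s_j$ is on side $j$. Sides are not stored, but looked up by binary search in the list of intervals.

The line $1,\dots,N$ falls into at most $2k+1$ maximal segments that lie on a single side. Delete the line edges between consecutive segments, and join the first vertex of each segment to the terminal on its side. After these $O(1+k)$ updates, $H$ has two properties.

1. The edges between different sides are exactly the links we must report.
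2. Every vertex is connected to its terminal by a path within its own side.

Hence a link remains to be reported iff $s_0$ and $s_1$ are connected.

While they are connected, consider the path between them in the spanning forest. Its ends are on different sides, so bisection finds two consecutive vertices on different sides. This takes $O(\log N)$ path queries and side lookups, and so time $O(\log^2N)$. By (1), the edge between these vertices is a required link. Report and delete it, which preserves (1) and (2).

Once the terminals are disconnected, delete their edges and restore the line edges. Altogether we have made $O(1+k+t)$ updates and $t$ bisections. ∎

We can now assemble the algorithm, which applies beyond KAT.

**Theorem 5.4.** *Bisimilarity in an unweighted flow system of size $n$, given with a decomposition of bounded width, can be computed deterministically in time $O(n\log^4n)$.*

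*Proof.* By Lemma 5.1, we may work in a forest system of size $s=O(n\log n)$. Run the scheme, which is correct by Lemma 4.1. Obtain the refining sets from Lemma 5.2 and their broken links from Lemma 5.3. There are $O(s)$ refinements and $O(s\log s)$ intervals. By Lemma 4.2, there are $O(s\log s)$ link changes and the remaining work takes time $O(s\log^2s)$. The total is $O(s\log^3s)=O(n\log^4n)$. ∎

*Proof of Theorem 3.5.* Apply Theorem 5.4 to the flow system of Lemma 3.4. The expressions are bisimilar iff their initial positions end up in the same block. ∎

The same method handles two other equivalences.

**Corollary 5.5.** *The following are decidable deterministically in time $O(n\log^4n)$.*

1. *Language equivalence of KAT expressions in which each position has at most one successor for each label $\alpha\mid p$. This includes deterministic (one-unambiguous) regular expressions over arbitrary alphabets.*
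2. *Weak bisimilarity of regular expressions over a fixed alphabet with an internal action $\tau$.*

**Remark 5.6.** The bound on the width is unlikely to be removable. Given two sets of Boolean vectors, draw silent edges from each vector of the first set to its nonzero coordinates, and from each coordinate to the vectors of the second set that are nonzero there. Give each vector of the second set a jump to a new vertex with a private colour. Add a vertex $\top$ with silent edges to the whole second set, and colour all remaining vertices alike. A vector of the first set is bisimilar to $\top$ iff it is orthogonal to no vector of the second. So an $O(n^{2-\varepsilon})$ algorithm for all flow systems would refute the orthogonal vectors conjecture.

## 6 Deciding Bisimilarity for ProbGKAT

We now run the scheme on the weighted flow system of Lemma 3.4, which has $N=O(n)$ vertices. Since $\mu(x,B\setminus S)=\mu(x,B)-\mu(x,S)$, the second refinement of each round has no effect and is omitted. On the other hand, $\mu(-,S)$ may take many values even when $S$ is a singleton. We therefore replace intervals with a factorization.

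**Lemma 6.1.** *Using $O(N\log^2N)$ field operations, one can compute $N\times N$ matrices $L,R$ with $(I-W)^{-1}J=LR$, such that each row of $L$ and each column of $R$ has $O(\log N)$ nonzero entries. The only divisions are by the pivots of Gaussian elimination on $I-W$, in an order that depends only on the decomposition.*

**Fingerprints.** Choose a uniformly random prime $q$ between $n^{c+5}$ and $2n^{c+5}$, and compute in $\mathbb F_q$. Choose an independent uniform $\rho_x\in\mathbb F_q$ for each vertex $x$. Divide the vertices into $O(\sqrt N)$ *buckets* of size $O(\sqrt N)$, and assign each link to the bucket of its first vertex. For each bucket $j$, maintain in an array the row vector

$$z_j=\sum_{\text{links }(x,x')\text{ in bucket }j}\rho_x\big(L(x,-)-L(x',-)\big).$$

To refine by $\mu(-,S)$, first compute the sum $h$ of the columns of $R$ indexed by $S$. Then $\mu(x,S)=L(x,-)\,h$ modulo $q$, and so

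$$z_jh=\sum_{\text{links }(x,x')\text{ in bucket }j}\rho_x\big(\mu(x,S)-\mu(x',S)\big).\tag{$*$}$$

Compute $z_jh$ for every $j$. Whenever it is nonzero, *scan* the bucket: evaluate $\mu(-,S)$ at both ends of each of its links, and report the broken ones.

**Lemma 6.2.** *With probability $1-O(n^{-c})$, all divisions are defined in $\mathbb F_q$, and the algorithm finds the same broken links and performs the same refinements as the exact scheme over $\mathbb Q$.*

*Proof of Theorem 3.6.* Consider a run as in Lemma 6.2. Its answer is correct by Lemmas 3.4 and 4.1. Additions and multiplications in $\mathbb F_q$ take constant time. Sampling $q$ and inverting an element take polylogarithmic time. So computing $L$ and $R$ and initializing the vectors $z_j$ takes time $O(N^{3/2})$.

The vector $h$ has $O(|S|\log N)$ nonzero entries, which we keep both in a list and in a reusable array. Computing all the products $z_jh$ thus costs $O(|S|\sqrt N\log N)$. By Lemma 4.1, the sizes of the splitters and of the initial set $V$ sum to $O(N\log N)$.

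A scan costs $O(\sqrt N\log N)$, and by $(*)$ it finds at least one broken link. By Lemma 4.2, there are $O(N\log N)$ scans. Each link change updates one $z_j$ in time $O(\log N)$. The total is $O(N^{3/2}\log^2N)$. Any run that exceeds this bound or divides by zero is stopped with an arbitrary answer. ∎

## 7 Deciding Equivalence for GKAT

For GKAT, the position automaton has linear size, and the bottleneck is the union-find structure in the Hopcroft–Karp algorithm [15]. We arrange that this structure is needed on only $O(n/\log\log n)$ states.

Fix $\Sigma$, and let $X$ be the set of positions of two expressions, with initial positions $x_0,y_0$. Every vertex of $G_\alpha$ has at most one outgoing edge. By Lemma 3.2, a backward search from the vertices $i_\ell$ and $o_{\rm root}$ therefore computes the position automaton in linear time. For language equivalence, a further backward search finds the positions with empty language, and we replace transitions into them by $\bot$. After this step, language equivalence coincides with bisimilarity [25].

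Let $\lambda(x)\in(\Sigma+\{\checkmark,\bot\})^{\mathsf{At}}$ record what $x$ does at each atom. Let $\delta(x,\alpha)$ be the next position, or $x$ itself if there is none. A *congruence* is an equivalence preserved by each $\delta(-,\alpha)$. Then $x_0$ and $y_0$ are bisimilar iff they are related by a congruence that respects $\lambda$.

### 7.1 Clusters

Put $\kappa=\lceil\log\log n\rceil$, assuming $n$ large. An *exit* of a set $C\subseteq X$ is a position outside $C$ of the form $\delta(x,\alpha)$ with $x\in C$.

**Lemma 7.1.** *In linear time, $X$ can be partitioned into $O(n/\kappa)$ clusters, each with at most $\kappa$ positions and at most $9|\mathsf{At}|$ exits.*

The *portals* are $x_0$, $y_0$ and the exits of all clusters. There are $O(n/\kappa)$ of them.

**Definition 7.2.** Let $x,y$ lie in clusters $C,C'$, possibly equal. Form the disjoint union of a copy of $C$ with its exits and a copy of $C'$ with its exits. The copied members of $C$ and $C'$ are called *inner*, and they keep their transitions within their own copy.

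The *local closure* of $(x,y)$ is the least equivalence on this union that relates $x$ in the first copy to $y$ in the second, and relates the $\alpha$-successors of any two related inner elements. It *clashes* if it relates inner elements with different values of $\lambda$.

Choose a representative of each class, inner if possible. The *obligations* of $(x,y)$ are the pairs consisting of a copied exit and its representative, read as pairs of positions.

There are at most $18|\mathsf{At}|$ obligations, and each has a portal as its first component.

**Lemma 7.3.** *After linear preprocessing, one can determine in constant time whether the local closure of a given pair clashes, and list its obligations.*

### 7.2 Equivalences

*Proof of Theorem 3.7.* Maintain an equivalence $K$ on $X$, initially the identity, and a worklist, initially containing $(x_0,y_0)$. Repeatedly remove a pair $(x,y)$. If $x\mathrel Ky$, discard it. Otherwise merge the two classes, reject if the local closure of $(x,y)$ clashes, and add its obligations to the worklist. Accept when the worklist is empty.

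*Correctness.* Suppose some congruence respects $\lambda$ and relates $x_0$ to $y_0$. By induction, it contains every pair on the worklist and the image of every local closure computed. So there is no clash, and the algorithm accepts.

Conversely, suppose the algorithm accepts. Let $E_0$ consist of the pairs of positions that come from related inner elements of a computed local closure, and let $E$ be the equivalence generated by $E_0$. Then $E$ respects $\lambda$. Each pair that caused a merge lies in $E_0$, so $K\subseteq E$. Each obligation ends up in $K$, and hence in $E$.

Every element of a computed local closure is now $E$-related to its representative. For an exit, this pair is an obligation. For an inner element, the representative is inner too, so the pair lies in $E_0$. Thus $E$ contains the whole image of each computed local closure. In particular, it contains the $\alpha$-successors of every pair in $E_0$. So $E$ is a congruence, and it relates $x_0$ to $y_0$.

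*Time.* There are fewer than $|X|$ merges, so $O(n)$ pairs are processed. By Lemma 7.3, it remains to implement $K$. The first component of each pair is a portal. So a position that is not a portal stays in a singleton class until it is first paired with a portal. At that point we store this portal and let it stand for the position from then on.

Union-find is therefore needed only on the portals. Performing $m\ge k$ operations on $k$ elements takes time $O(m\,\hat\alpha(m,k))$ [26], and $\hat\alpha(m,k)$ is bounded when $m/k=\Omega(\log\log k)$. With $m=\Theta(n)$ and $k=O(n/\kappa)$, the time is $O(n)$. ∎

## 8 Related Work

The closest results are the decision procedures for GKAT [25] and ProbGKAT [22], which work on explicit automata. The latter applies generic partition refinement. Running a lumping algorithm [28] on the position automaton would already lower its cost to $O(n^2\log n)$ arithmetic operations, but listing the transitions cannot give a subquadratic bound. Van Koevering, Różowski and Silva [29] obtain $O(n^3\log^2n)$ for weighted GKAT, which we do not treat. Zhang et al. [30] address the dependence on the number of tests, using symbolic methods.

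Bisimilarity of regular expressions was axiomatized by Milner [20], and completeness was proved in [11, 12]. Ganardi, Göller and Lohrey [10] study the complexity of bisimilarity on explicit systems with tree-like structure. Groz and Maneth [13] give fast algorithms for testing determinism of regular expressions and for matching them.

Compact representations of position automata are well established. Chang and Paige [5] represent transitions through trees, and Bille [3] uses separator trees to compute silent closures. Hromkovič, Seibert and Wilke [16] use a balanced decomposition to build automata with $O(n\log^2n)$ transitions and no silent steps. Their automata guess in advance which group of successors to use, which preserves languages but not bisimilarity. Lemma 5.1 rests on the same separator idea, but keeps the choice open.

The refinement scheme is due to Paige and Tarjan [21], and the dynamic graph structures to [1, 14]. Our contribution in Section 5 is a way to run the former using the latter without enumerating predecessors. Section 6 combines nested dissection [19] with fingerprints in the style of Freivalds [8]. Section 7 uses tree clustering [7] and tabulation of small cases, as in Gabow and Tarjan's linear-time union-find [9]. Their algorithm needs the tree of possible unions in advance, whereas here the unions are discovered during the run.

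## 9 Discussion

We have shown that bisimilarity is decidable in nearly linear time for all of KAT. The property of programs that makes this possible is the bounded treewidth of their silent control flow. Theorem 5.4 therefore applies to any other language with that property, however its actions transfer control.

Our results are algorithmic, and they do not settle the completeness questions for full GKAT raised in [17, 25]. They also leave three algorithmic questions.

- Our bound for ProbGKAT is subquadratic, but falls short of nearly linear and uses randomness. Lemma 5.3 depends on the refining function being constant on long segments, and we know no counterpart for the linear constraints that probabilities produce.
- The exponent in $O(n\log^4n)$ may well be reducible. One logarithm comes from balancing, one from refinement, and two from dynamic connectivity.
- Theorem 3.7 relies on clusters with few exits. It does not give a linear-time equivalence test for arbitrary deterministic automata.

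## A Proofs for Section 3

*Proof of Lemma 3.2.* We use induction on the expression, whose root we call $v$. The leaves are immediate. For the other cases, note that the graph of a child $u$ can be entered only at $i_u$ and left only from $o_u$.

For a choice, a path from $i_v$ selects one child, with the probabilities given by the guard if there is one. A position inside a child denotes the same expression as before, and reaching the end of that child leads to $o_v$. This agrees with the rules for choice.

For a sequence with children $u,w$, where $w$ denotes $f$, positions inside $w$ behave as before. A position inside $u$, or $i_v$ in place of $i_u$, now denotes $df$, where $d$ is its previous expression. A path from it either stays in $u$, or reaches $o_u$ and continues from $i_w$. By induction, these cases give the two rules for $df$ in KAT and the two summands of $\partial_\alpha(df)$ in ProbGKAT.

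For a loop with body $u$, first consider paths from $m_v$, the only successor of $i_v$. In KAT, $m_v$ reaches $o_v$. It reaches $i_\ell$ iff $i_u$ reaches $i_\ell$ within $u$, as one sees from the last visit to $m_v$. In ProbGKAT, after each visit to $m_v$ the walk exits with probability $1-r$, and otherwise runs the body. It returns to $m_v$ with probability $rt$. Summing the geometric series gives the formula for $\partial_\alpha e^{(g)}$, and if $rt=1$ the walk never ends. Positions inside $u$ are handled as for a sequence, with $m_v$ in place of $i_w$. ∎

*Proof of Lemma 3.4.* By Lemma 3.2, the map $\langle-\rangle$ is a homomorphism from the position automaton to the automaton of expressions. It therefore preserves and reflects bisimilarity [22, 23], and it suffices to encode the position automaton. Take the following vertices:

- the positions of both expressions, all of one colour;
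- for each atom $\alpha$, a copy $u^\alpha$ of each flow graph vertex $u$, coloured $\alpha$;
- a vertex $a_\ell$ for each action or return leaf $\ell$, coloured by its label;
- a vertex $\mathsf{acc}$ with a colour of its own.

The silent edges are those of $G_\alpha$, placed on the copy for $\alpha$. The jumps are $x\to x^\alpha$ for positions $x$, together with $i_\ell^\alpha\to a_\ell$ and $o_{\rm root}^\alpha\to\mathsf{acc}$, and $a_\ell\to o_\ell$ for action leaves. In each copy, give each syntax node a bag containing its three vertices and those of its parent. Joining these decompositions and adding singleton bags gives width at most $5$.

In the weighted case, also delete the silent edges out of every vertex that cannot reach a sink of the silent graph. This affects only walks that never end, and it ensures $W^k\to0$. The source of each jump is a sink of the silent graph. So $(I-W)^{-1}$ gives the probability of ending at that source.

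Now a position $x$ has the successors $x^\alpha$, one of each colour $\alpha$. The successors of $x^\alpha$, with their weights, are the outcomes of $x$ at $\alpha$ other than $\bot$. The probability of $\bot$ is determined by the others. For an action leaf, the only successor of $a_\ell$ is $o_\ell$.

Given a bisimulation equivalence on positions, relate $x^\alpha$ to $y^\alpha$ when $x$ is related to $y$. Relate $a_\ell$ to $a_{\ell'}$ when their colours agree and, for action leaves, $o_\ell$ is related to $o_{\ell'}$. With all other vertices in singleton blocks, the resulting partition is stable for its blocks.

Conversely, take a partition that respects colours and is stable for its blocks. If it relates positions $x,y$, then it relates $x^\alpha,y^\alpha$. Also, the vertices $a_\ell$ of colour $p$ with $o_\ell$ in a given block form a union of blocks. So the partition restricts to a bisimulation on positions. ∎

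## B Proofs for Section 4

*Proof of Lemma 4.1.* Stability for a set survives refinement, and each round establishes it for the two new blocks of $Q$. By induction, each block of $P$, and hence of $Q$, is a union of bisimilarity classes. Indeed, bisimilar vertices agree on $\mu(-,B)$ for every such union $B$, so no refinement separates them.

Each round adds a block to $Q$. At termination $P=Q$, so $P$ is stable for its own blocks and must be bisimilarity. Finally, $|S|\le|B|/2$, so the $Q$-block of a vertex at least halves whenever that vertex belongs to a splitter. ∎

*Proof of Lemma 4.2.* When a block splits, designate a largest part and call the other vertices *light*. A light vertex lands in a block of at most half the size, so each vertex is light at most $\log_2N$ times. Every broken link has a light end, and every vertex is an end of at most two links. Hence at most $2N\log_2N$ links break.

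To perform a refinement, sort the broken links by block and first vertex. They cut each affected list into fragments on which the function is constant. We know the ends and the value of each fragment. Sort the fragments of a block by value and first vertex, and concatenate those of equal value. This creates no more links than were broken, and costs $O(\log N)$ per broken link.

Order the resulting lists by their first vertices. Traverse them in rotation, one step at a time, until all but one are finished. The remaining list is a largest one and keeps the name of the block. Rename the others and record all the sizes. This costs time proportional to the number of light vertices.

Each block of $Q$ keeps a list of its $P$-blocks, and we keep a list of the $Q$-blocks that contain at least two. These lists take constant time per round and per new block. The order of the function values affects none of the resulting choices. ∎

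## C Proofs for Section 5

*Proof of Lemma 5.1.* Balance the decomposition by Theorem 4.3(1). For a node $t$, let $B_t$ be its bag and $V_t$ the union of the bags in its subtree. The *home* of a vertex is the highest node whose bag contains it. For $Z\subseteq V_t$, let $\mathrm{Reach}_t(Z)$ be the set reachable from $Z$ by silent paths within $V_t$.

Add a vertex $(t,Z)$ for each node $t$ and each $Z\subseteq B_t$, all with one new colour. Replace the original edges with the following.

- An original vertex $x$ with home $t$ has parent $(t,\,B_t\cap\mathrm{Reach}_t(\{x\}))$.
- If $t'$ is the parent of $t$, then $(t,Z)$ has parent $(t',\,B_{t'}\cap\mathrm{Reach}_{t'}(Z))$.
- There is a jump $(t,Z)\to y$ for each original jump $(u,y)$ such that $u\in\mathrm{Reach}_t(Z)$ and the home of $u$ lies in the subtree of $t$.

We claim that the proper ancestors of $x$ are the vertices $(t,Z_t)$ with $Z_t=B_t\cap\mathrm{Reach}_t(\{x\})$, where $t$ runs from the home of $x$ to the root. This holds at the home. For the step from $t$ to its parent $t'$, the inclusion $B_{t'}\cap\mathrm{Reach}_{t'}(Z_t)\subseteq Z_{t'}$ is clear. Conversely, take a silent path within $V_{t'}$ from $x$ to $B_{t'}$. A vertex of $V_t\setminus B_t$ is not in $B_{t'}$, and all its silent neighbours are in $V_t$. So the path meets $B_t$, and it stays in $V_t$ until it first does so. That first vertex belongs to $Z_t$, which proves the claim.

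By the claim, every jump available to $x$ in the forest comes from a jump available to it originally. Conversely, let a silent path lead from $x$ to the source of a jump $(u,y)$. The nodes whose bags meet this path form a connected subtree, with a highest node $t$. The homes of all vertices on the path lie in the subtree of $t$. The path lies in $V_t$ and meets $B_t$, so $u\in\mathrm{Reach}_t(Z_t)$. Thus the ancestor $(t,Z_t)$ of $x$ jumps to $y$. The original vertices therefore have exactly the same successors as before, and bisimilarity on them is unchanged.

There are $O(1)$ sets $Z$ per node, so each jump is copied $O(\log n)$ times. Every silent edge within $V_t$ lies in a bag of the subtree of $t$. The searches at $t$ thus take time proportional to the size of that subtree. These sizes sum to $O(n\log n)$. ∎

*Proof of Lemma 5.2.* For each $B\in Q$, keep the jumps into $B$ in a balanced search tree, ordered by source, with ties broken in a fixed way. The *interval* of a jump with source $u$ is $I_u$. Mark a jump *outer* if its source lies in the interval of no earlier jump into $B$. Any two intervals $I_u$ are nested or disjoint, and ancestors precede descendants. So the intervals of the outer jumps are disjoint, and their union is $\mathrm{pre}(B)$. A single scan finds the marks for $B=V$.

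In a round, move the jumps into $S$ to a new tree and recompute their marks by a scan. This gives $\mathrm{pre}(S)$. By Lemma 4.1, there are $O(s\log s)$ moves in the whole run.

Next consider, in order, each moved jump that was outer for $B$, and let $u$ be its source. No remaining jump starts at a proper ancestor of $u$. Search for the first remaining jump with source in $I_u$, mark it outer, and repeat the search in the part of $I_u$ beyond its interval. This finds exactly the outer jumps for $B\setminus S$ with source in $I_u$. The gaps between their intervals form $I_u\setminus\mathrm{pre}(B\setminus S)$.

The rest of $\mathrm{pre}(B)$ is still covered by outer jumps that were not moved, and no marks change there. So the gaps together form $\mathrm{pre}(B)\setminus\mathrm{pre}(B\setminus S)$.

Each jump found by these searches was previously unmarked, because the outer intervals for $B$ were disjoint. A jump loses its mark only when it is moved. Hence there are $O(s\log s)$ successful searches in total. The numbers of searches and of output intervals are both bounded by a constant times the number of jumps, moves and successful searches. Each tree operation costs $O(\log s)$. ∎

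*Proof of Corollary 5.5.* For (1), use the flow system of Lemma 3.4. A backward search from $\mathsf{acc}$ along all edges finds the positions with nonempty language. Delete the jumps into $a_\ell$ whenever $o_\ell$ has empty language. This preserves languages. In the resulting automaton, a position has a transition labelled $\alpha\mid p$ iff some string in its language begins with $\alpha p$. The target is unique, and its language is the corresponding left quotient. So language equivalence is a bisimulation, and it coincides with bisimilarity. Apply Theorem 5.4.

For (2), weak bisimilarity is bisimilarity for the steps $\tau^*a\tau^*$ with $a\ne\tau$ and the steps $\tau^*$, where acceptance is allowed after $\tau^*$. Let $G'$ be the flow graph with an extra silent edge $i_\ell\to o_\ell$ for each $\tau$-leaf.

For each $a\ne\tau$, take two copies of $G'$ coloured $a$. For every $a$-leaf $\ell$, draw a silent edge from $i_\ell$ in the first copy to $o_\ell$ in the second. For $\tau$, take one copy coloured $\tau$, which serves as both first and second and has a jump from each $o_{\rm root}$ to $\mathsf{acc}$. For each letter, let each position jump to its first copy, and let its second copy jump back to it.

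A position $o_\ell$ can be entered only through the edge for its own leaf. So this system encodes exactly the required steps, as in Lemma 3.4. Merging corresponding bags of the two copies gives width at most $11$, and Theorem 5.4 applies. ∎

## D Proofs for Section 6

*Proof of Lemma 6.1.* Balance the decomposition and define homes as in Appendix C. List the vertices by decreasing depth of their homes. Write $x\preceq y$ if $y$ is not earlier than $x$ in this list and the home of $y$ lies on the path from the home of $x$ to the root. This is a partial order, in which the vertices above any $x$ form a chain of length $O(\log N)$. The ends of a silent edge share a bag, so they are comparable.

Perform Gaussian elimination on $I-W$ in the listed order. Since $W$ is nonnegative and $W^k\to0$, the same holds for each principal submatrix of $W$. So all principal minors of $I-W$ are nonzero, and no pivot vanishes.

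By induction, all nonzero entries stay at comparable pairs: eliminating $x$ changes only entries indexed by two vertices above $x$. Each elimination therefore costs $O(\log^2N)$ operations. We obtain $I-W=FG$, with $F$ lower and $G$ upper triangular, where $F(y,x)$ and $G(x,y)$ vanish unless $x\preceq y$.

By transitivity, the inverses satisfy the same condition. Row $x$ of $G^{-1}$ and column $x$ of $F^{-1}$ are found by substitution along the chain above $x$, in $O(\log^2N)$ operations. Take $L=G^{-1}$ and $R=F^{-1}J$. Each column of $J$ has $O(1)$ nonzero entries by Lemma 3.4, which gives the bound for $R$. ∎

*Proof of Lemma 6.2.* Consider the exact run over $\mathbb Q$. It refines by $\mu(-,S)$ for at most $N$ sets $S$. These sets, and the links at each stage, do not depend on $q$ or $\rho$.

Multiply each row of $I-W$ by the denominator of the probability occurring in it, if any, to get an integer matrix $A$. Each probability of the input occurs in at most $|\mathsf{At}|$ rows, and the input has $O(n\log n)$ bits. By Hadamard's inequality, every minor of $A$ has $O(n\log n)$ bits. Each $\det(A)\,\mu(x,S)$ is an integer, and it also has $O(n\log n)$ bits because $0\le\mu(x,S)\le|\mathsf{At}|$.

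Call a prime *bad* if it divides an input denominator, a leading principal minor of $A$ in the elimination order, or a nonzero integer

$$\det(A)\big(\mu(x,S)-\mu(x',S)\big)$$

with $S$ from the exact run. There are $O(n^3)$ such integers, and hence $O(n^4\log n)$ bad primes. We choose among $\Omega(n^{c+5}/\log n)$ primes, so $q$ is bad with probability $O(n^{-c})$.

Suppose $q$ is not bad. Then all divisions are defined, and two values $\mu(x,S)$ and $\mu(x',S)$ agree modulo $q$ iff they agree in $\mathbb Q$. Fix a refinement of the exact run and a bucket that contains a broken link. Distinct links have distinct first vertices, so $(*)$ is a nonzero linear form in the independent variables $\rho_x$. It vanishes with probability $1/q$.

By a union bound, none of these $O(N^{3/2})$ forms vanishes, except with probability $O(n^{-c})$. In that case, induction on the refinements, using the last clause of Lemma 4.2, shows that the two runs agree. ∎

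## E Proofs for Section 7

*Proof of Lemma 7.1.* Process each syntax tree bottom-up. Mark a node when it and the unmarked nodes connected to it from below number at least $\kappa$. This marks at most $n/\kappa$ nodes. Close the marked set under lowest common ancestors, which at most doubles it. Both steps take linear time.

Take as pieces the individual marked nodes and the components of unmarked nodes. The trees are binary, so there are $O(n/\kappa)$ pieces, each with at most $\kappa$ nodes. A marked node has at most three neighbours. An unmarked component has at most one neighbour above it. It also has at most one below it, since the lowest common ancestor of two would be a marked node inside the component.

A cluster is the set of positions belonging to a piece. Only the root can contribute two positions, and only if the expression is a single action, so a cluster has at most $\kappa$ positions.

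An exit arises from a walk in some $G_\alpha$ that leaves the piece. Such a walk passes through one of the at most nine vertices of the neighbouring nodes. That vertex and $\alpha$ determine where the walk ends. So there are at most $9|\mathsf{At}|$ exits. Replacing transitions by $\bot$ creates no new ones. ∎

*Proof of Lemma 7.3.* Number the positions and exits of each cluster locally. The *shape* of a cluster is the table of $\lambda$ and $\delta$ in these numbers. Since $T$ and $\Sigma$ are fixed, a shape has $O(\kappa\log\kappa)$ bits and fits in a word. All shapes can be computed in linear time.

In local numbers, the local closure of $(x,y)$ depends only on the two shapes and the numbers of $x$ and $y$. There are $2^{O(\kappa\log\kappa)}$ such cases, and each can be solved in time polynomial in $\kappa$. So we can tabulate all clashes and obligations in time $o(n)$. A query is one table lookup, followed by translating $O(1)$ local numbers back into positions. ∎
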